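\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bz}{\boldsymbol{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mS}{\mathcal{S}}
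\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Short Proof of the Sharp Thresholds\\ for Adversarial Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider phase retrieval from Gaussian measurements with dense noise and an adversarially chosen fraction of outliers. Huang, Li and Xu showed that nonlinear least absolute deviation has sharp outlier thresholds $s^{*,1}\approx0.2043$ for amplitude measurements and $s^{*,2}\approx0.1185$ for intensity measurements. We give one short proof for both models. After a rescaling, the minimum over all corruption sets is controlled by the empirical mean of the single function $t\mapsto|t-1|$, which we estimate by the contraction principle. The recovery proof needs no general density formulas, empirical quantiles or nets. It also lowers the dependence of the sample size on the gap $\xi$ to the threshold from $\xi^{-4}$ to $\xi^{-2}$. For a general signal set, we measure the sample size by the Gaussian width of its normalized sums and differences. The original proof also uses this width, and we show that the smaller width in the original statement does not always suffice.
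\end{abstract}

\section{Introduction}
Phase retrieval asks for a signal $\x_0\in\R^n$, up to sign, when only the magnitudes of the linear samples $\ip{\ba_i}{\x_0}$ are recorded. The problem comes from crystallography and optical imaging, where some readings may be grossly wrong; see \cite{survey} for an overview. We study the model
\begin{equation}\label{data}
\bb=|\A\x_0|^k+\bo+\z,\qquad \|\z\|_0\le sm,\qquad k\in\{1,2\}.
\end{equation}
The rows $\ba_1,\dots,\ba_m$ of $\A$ are independent standard Gaussian vectors, and $|\cdot|^k$ acts entrywise. The case $k=1$ is called amplitude measurement and the case $k=2$ intensity measurement. The dense noise $\bo$ and the outliers $\z$ may be chosen with knowledge of $\A$ and $\x_0$.

Given a set $\K\subset\R^n$ that contains $\x_0$, the nonlinear least absolute deviation (LAD) estimator is any solution $\x_\star$ of
\begin{equation}\label{lad}
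\min_{\x\in\K}\ \bigl\||\A\x|^k-\bb\bigr\|_1 .
\end{equation}
Huang, Li and Xu \cite{HLX} found the largest corruption fraction that \eqref{lad} withstands: $s^{*,1}\approx0.2043$ for amplitudes and $s^{*,2}\approx0.1185$ for intensities. The difficult part is a nonlinear robust outlier bound (ROB) condition. It says that, simultaneously for all $\x,\y\in\K$, no $sm$ coordinates of $|\A\x|^k-|\A\y|^k$ carry half of its $\ell_1$-norm.

Our proof rests on the following observation. A nonnegative vector that is close in $\ell_1$ to a constant vector cannot have half of its mass on a few coordinates. With the right constant, this elementary test gives exactly the sharp threshold.

\subsection{Our Contributions}
We prove the four main theorems of \cite{HLX}, namely recovery below the threshold and failure above it for each model, by an argument common to $k=1$ and $k=2$. The probabilistic part of the recovery proof is one uniform law of large numbers (Lemma \ref{ulln}), derived from textbook inequalities. We obtain the sample size factor $\xi^{-2}$ in place of $\xi^{-4}$, an explicit error constant, and absolute constants in the probability bounds.

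One hypothesis needs a correction. The recovery theorems of \cite{HLX} are stated with the Gaussian width of $\cone(\K)\cap\Sph$. Their proofs use the widths of $\cone(\K\pm\K)\cap\Sph$ and assert that all these widths are comparable. We state the theorems with the widths that are used. Whenever the comparison holds, as it does for $\R^n$, norm balls, sparse vectors and low-rank matrices, our theorems imply the original statements. For arbitrary $\K$ the original statements are false. Appendix \ref{appwidth} gives a counterexample and proves what remains true for every $\K$.

\subsection{Comparisons to Related Work}
For linear measurements, Dwork, McSherry and Talwar \cite{DMT} found the threshold $0.239$, and Karmalkar and Price \cite{KP} extended it to sparse signals. In phase retrieval, \cite{Hand,DR} showed that a constant fraction of outliers can be tolerated, and the number $0.1185$ first arose for a lifted convex program in \cite{HLX0}. The only earlier proof of the sharp thresholds for \eqref{lad} that we know is that of \cite{HLX}. It derives the density of the residual in each model and controls trimmed sums for fixed vectors with the Dvoretzky--Kiefer--Wolfowitz inequality. It then passes to all vectors by covering arguments, which are separate for the two models.

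Several of our ingredients are known. The reduction to the ROB condition (Lemma \ref{sep}) and the form of the outliers in Section \ref{failure} are those of \cite{HLX}, following \cite{DMT,KP}; we include their proofs. Lemma \ref{flat} is a version of the variational formula for a sum of largest entries \cite{RU,OT}. Eldar and Mendelson \cite{EM} used normalized sums and differences, and the small-ball estimate in Lemma \ref{scale}, to prove stability without outliers. Symmetrization followed by contraction is standard \cite{LT}, and Sun and Xu \cite{SX} use the same $L_p$ forms for positive semidefinite matrix sensing. What we add is the normalization that reduces the ROB condition to one fixed Lipschitz function, and the treatment of nearby pairs in the amplitude model (Case 2 in Section \ref{proofrob}).

\subsection{Notations and Preliminaries}\label{prelim}
The letters $C,c$ denote positive absolute constants, and $\lesssim$ hides such a constant. We write $\|\cdot\|$ for the Euclidean norm, $t_+=\max\{t,0\}$, and $\cone(T)=\{t\bu:t\ge0,\ \bu\in T\}$. The vectors $\ba,\bg$ are standard Gaussian, and $\varepsilon_1,\dots,\varepsilon_m$ are independent random signs, independent of $\A$. The Gaussian width of $T$ is $w(T)=\E\sup_{\bu\in T}\ip{\bg}{\bu}$. The errors are measured by
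\[
\dist_1(\x,\y)=\min\{\|\x-\y\|,\|\x+\y\|\},\qquad \dist_2(\x,\y)=\|\x-\y\|\,\|\x+\y\|.
\]

Let $Z(\x,\y)=\bigl||\ip{\ba}{\x}|^k-|\ip{\ba}{\y}|^k\bigr|$, and let $Z_i(\x,\y)$ be the same quantity with $\ba_i$ in place of $\ba$. With $\bu=\x-\y$ and $\bv=\x+\y$,
\begin{equation}\label{uv}
Z(\x,\y)=\begin{cases}\min\{|\ip{\ba}{\bu}|,|\ip{\ba}{\bv}|\},&k=1,\\ |\ip{\ba}{\bu}|\,|\ip{\ba}{\bv}|,&k=2.\end{cases}
\end{equation}
Suppose $\x\ne\pm\y$. Then $Z$ is $\|\ba\|^k$ times an almost surely positive function of $\ba/\|\ba\|$, so its law has no atoms and has support $[0,\infty)$. Hence there is a unique $\tau=\tau_k(\x,\y)>0$ with
\begin{equation}\label{tau}
\E\bigl[Z\one_{\{Z>\tau\}}\bigr]=\E\bigl[Z\one_{\{Z\le\tau\}}\bigr]=\tfrac12\E Z .
\end{equation}
The thresholds are
\begin{equation}\label{sstar}
s^{*,k}=\inf_{\x\ne\pm\y}\sigma_k(\x,\y),\qquad\text{where }\ \sigma_k(\x,\y)=\PP(Z>\tau).
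\end{equation}
Since $\sigma_k$ depends only on the Gram matrix of the pair, the infimum is the same in every dimension $n\ge2$. These are the constants of \cite{HLX}: the balance function defined there vanishes at $s$ exactly when the $(1-s)$-quantile of $Z$ equals $\tau$, that is, when $s=\sigma_k$. The decimals $0.2043$ and $0.1185$ are the numerical evaluations of \eqref{sstar} reported in \cite{HLX}. We neither use nor recompute them.

Besides the inequalities of Hoeffding, Bernstein and Khintchine \cite{V}, we use four standard facts, valid for all $p\ge1$.
\begin{itemize}
\item[(F1)] \emph{Symmetrization} \cite[Lemma 2.3.1]{VW}. For a class of integrable functions $f$,
\[
\Bigl\|\sup_f\Bigl|\sum_i\bigl(f(\ba_i)-\E f(\ba)\bigr)\Bigr|\Bigr\|_{L_p}\le2\Bigl\|\sup_f\Bigl|\sum_i\varepsilon_if(\ba_i)\Bigr|\Bigr\|_{L_p}.
\]
\item[(F2)] \emph{Contraction} \cite[Theorem 4.12]{LT}. If $\Theta\subset\R^m$ is bounded and $\phi:\R\to\R$ is $1$-Lipschitz with $\phi(0)=0$, then
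\[
\Bigl\|\sup_{\theta\in\Theta}\Bigl|\sum_i\varepsilon_i\phi(\theta_i)\Bigr|\Bigr\|_{L_p}\le2\Bigl\|\sup_{\theta\in\Theta}\Bigl|\sum_i\varepsilon_i\theta_i\Bigr|\Bigr\|_{L_p}.
\]
\item[(F3)] \emph{Gaussian concentration} \cite[Theorem 5.2.2]{V}, applied to $\bg\mapsto\sup_{\bu\in T}\ip{\pm\bg}{\bu}$. For nonempty $T\subset\Sph$,
\[
\Bigl\|\sup_{\bu\in T}|\ip{\bg}{\bu}|\Bigr\|_{L_p}\lesssim w(T)+\sqrt p .
\]
\item[(F4)] \emph{Matrix deviation} \cite[Theorem 1.4]{LMPV}, with the tail bound integrated. For an $\ell\times n$ standard Gaussian matrix $\boldsymbol G$ and a bounded set $H\subset\R^n$,
\[
\Bigl\|\sup_{\x\in H}\bigl|\|\boldsymbol G\x\|-\sqrt\ell\,\|\x\|\bigr|\Bigr\|_{L_p}\lesssim w(H)+\sqrt p\,\sup_{\x\in H}\|\x\| .
\]
\end{itemize}

\subsection{Organization}
Section \ref{results} states the theorems. Section \ref{frame} contains two deterministic lemmas, Section \ref{analysis} proves the ROB condition, and Section \ref{proofs} deduces the theorems. Appendix \ref{appnum} evaluates two Gaussian integrals, and Appendix \ref{appwidth} discusses the width hypothesis.

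\section{Main Results}\label{results}
Throughout, $\xi>0$, the set $\K$ contains a nonzero vector, and
\[
T_\K=\bigl(\cone(\K-\K)\cup\cone(\K+\K)\bigr)\cap\Sph .
\]

\subsection{Robust Recovery for Amplitude Measurement}
\begin{theorem}\label{thm1}
Let $k=1$ and $m\ge C\xi^{-2}w^2(T_\K)$. With probability at least $1-Ce^{-cm\xi^2}$, the following holds simultaneously for all $\x_0\in\K$, all $\bo$, and all $\z$ with $s:=\|\z\|_0/m<s^{*,1}-2\xi$. Every solution $\x_\star$ of \eqref{lad} satisfies
\[
\dist_1(\x_\star,\x_0)\le\frac{128}{s^{*,1}-s}\cdot\frac{\|\bo\|_1}{m}.
\]
\end{theorem}

\begin{remark}
The hypothesis in \cite{HLX} is $m\gtrsim\xi^{-4}w^2(T_0)$, where $T_0=\cone(\K)\cap\Sph$. It implies ours whenever $w(T_\K)\lesssim w(T_0)$. If $\K$ is convex and $\K=-\K$, then $T_\K=T_0$. If $\K$ consists of the $d$-sparse vectors, or of the matrices of rank at most $d$, then each element of $T_\K$ is a sum of two orthogonal elements of $\K$, so $w(T_\K)\le2w(T_0)$.
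\end{remark}

The threshold cannot be raised.

\begin{theorem}\label{thm2}
Let $k=1$, $n\ge2$, $\K=\R^n$, $\bo=\bz$ and $\x_0\neq\bz$. Suppose $s>s^{*,1}+2\xi$ and $sm\in\{1,\dots,m\}$. With probability at least $1-Ce^{-cm\xi^2}$, there is a $\z$ with $\|\z\|_0=sm$ for which neither $\x_0$ nor $-\x_0$ solves \eqref{lad}.
\end{theorem}

The conditions $n\ge2$ and $\x_0\ne\bz$ are implicit in \cite{HLX}, where the construction normalizes $\x_0$ and uses a direction orthogonal to it.

\subsection{Robust Recovery for Intensity Measurement}
\begin{theorem}\label{thm3}
Let $k=2$ and $m\ge C\xi^{-2}w^2(T_\K)$. With probability at least $1-Ce^{-cm\xi^2}$, the following holds simultaneously for all $\x_0\in\K$, all $\bo$, and all $\z$ with $s:=\|\z\|_0/m<s^{*,2}-2\xi$. Every solution $\x_\star$ of \eqref{lad} satisfies
\[
\dist_2(\x_\star,\x_0)\le\frac{128}{s^{*,2}-s}\cdot\frac{\|\bo\|_1}{m}.
\]
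\end{theorem}

\begin{theorem}\label{thm4}
Theorem \ref{thm2} also holds for $k=2$, with $s^{*,2}$ in place of $s^{*,1}$.
\end{theorem}

\section{A Deterministic Framework}\label{frame}
\subsection{The Nonlinear ROB Condition}
\begin{definition}
A pair $(\x,\y)$ satisfies the ROB condition with fraction $s$ and constant $\kappa>0$ if, for every $\mS\subset[m]$ with $|\mS|\le sm$,
\[
\sum_{i\notin\mS}Z_i(\x,\y)-\sum_{i\in\mS}Z_i(\x,\y)\ge\kappa\,m\,\dist_k(\x,\y).
\]
\end{definition}

\begin{lemma}\label{sep}
In the model \eqref{data}, let $\x_\star$ solve \eqref{lad}. If $(\x_\star,\x_0)$ satisfies the ROB condition with fraction $s$ and constant $\kappa$, then $\dist_k(\x_\star,\x_0)\le2\|\bo\|_1/(\kappa m)$.
\end{lemma}
\begin{proof}
Put $\br=|\A\x_\star|^k-|\A\x_0|^k$ and let $\mS$ be the support of $\z$. Optimality gives $\|\br-\z-\bo\|_1\le\|\z+\bo\|_1$. Therefore
\[
\|\br_{\mS^c}\|_1+\|\z\|_1-\|\br_\mS\|_1\le\|\br-\z\|_1\le\|\z\|_1+2\|\bo\|_1 .
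\]
Cancel $\|\z\|_1$ and note that $|r_i|=Z_i(\x_\star,\x_0)$.
\end{proof}

\subsection{A Sufficient Condition}
The next inequality removes the need to sort the residuals.

\begin{lemma}\label{flat}
For all real $Z_1,\dots,Z_m$, all $t>0$ and all $\mS\subset[m]$ with $|\mS|\le sm$,
\[
\sum_{i\notin\mS}Z_i-\sum_{i\in\mS}Z_i\ge tm\Bigl(1-2s-\frac1m\sum_{i=1}^m\Bigl|\frac{Z_i}{t}-1\Bigr|\Bigr).
\]
\end{lemma}
\begin{proof}
Add the inequalities $Z_i\ge t-|Z_i-t|$ for $i\notin\mS$ and $-Z_i\ge-t-|Z_i-t|$ for $i\in\mS$.
\end{proof}

\section{Analysis of the Nonlinear ROB Condition}\label{analysis}
\subsection{The ROB Condition for Both Measurements}
\begin{theorem}\label{rob}
Let $k\in\{1,2\}$, let $T\subset\Sph$ be nonempty, and suppose that $0<\xi<1$ and $m\ge C\xi^{-2}w^2(T)$. With probability at least $1-Ce^{-cm\xi^2}$, every pair $(\x,\y)$ with $\x-\y,\ \x+\y\in\cone(T)$ satisfies the ROB condition with every fraction $s<s^{*,k}-2\xi$ and the constant $\kappa=(s^{*,k}-s)/64$.
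\end{theorem}

\subsection{Proof of Theorem \ref{rob}}\label{proofrob}
We first show that Lemma \ref{flat} with $t=\tau$ gives the exact threshold in expectation. We then prove a uniform law of large numbers on a bounded set, and finally rescale every pair into that set.

\medskip\noindent\textbf{Step 1: The choice of scale.}
\begin{lemma}\label{scale}
For $\x\ne\pm\y$,
\[
\E\Bigl|\frac Z\tau-1\Bigr|=1-2\sigma_k(\x,\y)\le1-2s^{*,k}
\qquad\text{and}\qquad
\tau\ge\frac{\E Z}{2}\ge\frac{\dist_k(\x,\y)}{64}.
\]
\end{lemma}
\begin{proof}
Write $|Z/\tau-1|=(Z/\tau-1)(\one_{\{Z>\tau\}}-\one_{\{Z\le\tau\}})$. By \eqref{tau}, the terms containing $Z/\tau$ cancel in expectation. What remains is $\PP(Z\le\tau)-\PP(Z>\tau)=1-2\sigma_k$.

Next, $\frac12\E Z=\E[Z\one_{\{Z\le\tau\}}]\le\tau$. A standard normal variable lies in $[-\frac14,\frac14]$ with probability less than $\frac14$. So with probability at least $\frac12$, both $|\ip{\ba}{\bu}|\ge\|\bu\|/4$ and $|\ip{\ba}{\bv}|\ge\|\bv\|/4$. On this event \eqref{uv} gives $Z\ge\dist_k(\x,\y)/16$.
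\end{proof}

\noindent\textbf{Step 2: Uniform deviation.} Let
\[
H=\{\alpha\bu+\beta\bv:\ \bu,\bv\in T,\ |\alpha|,|\beta|\le1000\}.
\]
\begin{lemma}\label{ulln}
Let $h:[0,\infty)\to\R$ be $1$-Lipschitz. Under the hypotheses of Theorem \ref{rob}, with probability at least $1-e^{1-cm\xi^2}$,
\[
D:=\sup_{\x,\y\in H}\Bigl|\frac1m\sum_{i=1}^mh\bigl(Z_i(\x,\y)\bigr)-\E h\bigl(Z(\x,\y)\bigr)\Bigr|\le\xi .
\]
\end{lemma}
\begin{proof}
Put $p=cm\xi^2$ and $W=w(T)+\sqrt p$. We may assume $p\ge1$, since otherwise the claim is empty. The set $H$ has radius at most $2000$, and (F3) gives $\|\sup_{\x\in H}|\ip{\bg}{\x}|\|_{L_p}\lesssim W$. In particular, $w(H)\lesssim W$.

Subtracting a constant, assume $h(0)=0$. Apply (F1), then (F2) conditionally on $\A$ with $\phi(t)=h(|t|)$, and then the triangle inequality to separate $\x$ from $\y$. This yields
\[
m\|D\|_{L_p}\le8\|Q_k\|_{L_p},\qquad Q_k:=\sup_{\x\in H}\Bigl|\sum_{i=1}^m\varepsilon_i|\ip{\ba_i}{\x}|^k\Bigr| .
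\]
For $k=1$, apply (F2) again with $\phi(t)=|t|$. Since $\sum_i\varepsilon_i\ba_i$ has the law of $\sqrt m\,\bg$, we get $\|Q_1\|_{L_p}\lesssim\sqrt m\,W$.

For $k=2$, condition on the signs. Let $\A_\pm$ consist of the $m_\pm$ rows with $\varepsilon_i=\pm1$, and put $\Delta_\pm=\sup_{\x\in H}\bigl|\|\A_\pm\x\|-\sqrt{m_\pm}\|\x\|\bigr|$. The sum in $Q_2$ equals $\|\A_+\x\|^2-\|\A_-\x\|^2$, so
\[
Q_2\lesssim\sqrt m\,(\Delta_++\Delta_-)+\Delta_+^2+\Delta_-^2+|m_+-m_-| .
\]
By (F4), $\|\Delta_\pm\|_{L_{2p}}\lesssim W$. By Khintchine's inequality, $\|m_+-m_-\|_{L_p}\lesssim\sqrt{pm}$.

In both cases $\|D\|_{L_p}\lesssim W/\sqrt m+W^2/m$. Since $W/\sqrt m\le(C^{-1/2}+c^{1/2})\xi$, taking $C$ large and $c$ small gives $\|D\|_{L_p}\le\xi/e$. Markov's inequality then gives $\PP(D>\xi)\le e^{-p}$.
\end{proof}

\noindent\textbf{Step 3: Rescaling.} We work on the event that Lemma \ref{ulln} holds for both $h(t)=|t-1|$ and $h(t)=(1-t)_+$. Take $\x,\y$ with $\bu=\x-\y$ and $\bv=\x+\y$ in $\cone(T)$. The case $\x=\pm\y$ is trivial. Replacing $\y$ by $-\y$ if necessary, assume $0<\|\bu\|\le\|\bv\|$. It suffices to find $t\ge\dist_k(\x,\y)/64$ with
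\begin{equation}\label{goal}
\frac1m\sum_{i=1}^m\Bigl|\frac{Z_i(\x,\y)}t-1\Bigr|\le1-2s^{*,k}+2\xi .
\end{equation}
Indeed, Lemma \ref{flat} then bounds the left side of the ROB condition from below by
\[
2tm(s^{*,k}-s-\xi)\ge tm(s^{*,k}-s)\ge\kappa\, m\,\dist_k(\x,\y).
\]

\textbf{Case 1:} $k=2$, or $k=1$ and $\|\bv\|\le30\|\bu\|$. Take $t=\tau$. For $k=1$, put $\bu'=\bu/\tau$ and $\bv'=\bv/\tau$. For $k=2$, let $\bu',\bv'$ be the positive multiples of $\bu,\bv$ of length $(\dist_2(\x,\y)/\tau)^{1/2}$. By Lemma \ref{scale}, $\bu'$ and $\bv'$ have length at most $30\cdot64$. Hence $\x'=(\bv'+\bu')/2$ and $\y'=(\bv'-\bu')/2$ lie in $H$. By \eqref{uv}, $Z_i(\x,\y)/\tau=Z_i(\x',\y')$, so \eqref{goal} follows from Lemmas \ref{scale} and \ref{ulln}.

\textbf{Case 2:} $k=1$ and $\|\bv\|>30\|\bu\|$. Here the problem is almost linear, and the linear threshold leaves room to spare. Specifically, Appendix \ref{appnum} shows that
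\begin{equation}\label{numbers}
\tau_1(\bu,\bz)=\sqrt{2\log2}\,\|\bu\|,\qquad\sigma_1(\bu,\bz)>0.239,\qquad s^{*,1}<0.23 .
\end{equation}
Take $t=\tau_1(\bu,\bz)\ge\dist_1(\x,\y)$, and put $\bu'=\bu/t$ and $\bv'=25\bv/\|\bv\|$. Then $\bu',\bv',\bz\in H$. For $\alpha,\beta\ge0$ we have $|\min\{\alpha,\beta\}-1|\le|\alpha-1|+(1-\beta)_+$, and the last term does not decrease when $\beta$ is made smaller. Since $\|\bv\|/t>25$, \eqref{uv} gives
\[
\Bigl|\frac{Z_i(\x,\y)}{t}-1\Bigr|\le\bigl|Z_i(\bu',\bz)-1\bigr|+\bigl(1-Z_i(\bv',\bz)\bigr)_+ .
\]
By Lemma \ref{scale}, the first term on the right has mean $1-2\sigma_1(\bu,\bz)<0.522$. The second has mean at most $1/(25\sqrt{2\pi})<0.016$, because this number bounds the density of $\ip{\ba}{\bv'}$. By Lemma \ref{ulln}, the left side of \eqref{goal} is at most $0.538+2\xi<1-2s^{*,1}+2\xi$. \qed

\section{Proof of Main Results}\label{proofs}
\subsection{Recovery below the Thresholds}
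\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm3}]
We may assume $\xi<1$, since otherwise no $s$ is admissible. Both $\x_\star-\x_0$ and $\x_\star+\x_0$ lie in $\cone(T_\K)$. Apply Theorem \ref{rob} with $T=T_\K$, and then Lemma \ref{sep}.
\end{proof}

\begin{remark}
Only the pair $(\x_\star,\x_0)$ enters the proof, so a smaller $T$ may suffice. For example, let $\x_0$ be $d$-sparse and let $\K$ be the $\ell_1$-ball of radius $\|\x_0\|_1$. Then $\|\x\pm\x_0\|_1\le2\sqrt d\,\|\x\pm\x_0\|$ for all $\x\in\K$. Taking $T=\{\bu\in\Sph:\|\bu\|_1\le2\sqrt d\}$ gives the same error bounds with $m\gtrsim\xi^{-2}d\log(en/d)$.
\end{remark}

\subsection{Failure above the Thresholds}\label{failure}
\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm4}]
Choose a pair with $\sigma_k(\x,\y)<s^{*,k}+\xi/2$. The value of $\sigma_k$ is unchanged by swapping the two vectors, or by applying a common rotation and dilation. So we may assume $\y=\x_0$. Write $Z_i=Z_i(\x,\x_0)$ and $q=\lceil\xi m\rceil$, and set
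\[
\mS_0=\{1,\dots,q\}\cup\{i:Z_i>\tau\}.
\]
By Hoeffding's inequality, with probability at least $1-e^{-m\xi^2/2}$, at most $(s^{*,k}+\xi)m$ indices have $Z_i>\tau$. In that case $|\mS_0|<sm+1$, and hence $|\mS_0|\le sm$.

The difference
\[
B=\sum_{i\in\mS_0}Z_i-\sum_{i\notin\mS_0}Z_i=\sum_{i\le q}Z_i+\sum_{i>q}Z_i\bigl(\one_{\{Z_i>\tau\}}-\one_{\{Z_i\le\tau\}}\bigr)
\]
is a sum of $m$ independent terms. By \eqref{uv}, each has sub-exponential norm at most $C\dist_k(\x,\x_0)$. By \eqref{tau} and Lemma \ref{scale}, $\E B=q\,\E Z\ge\xi m\,\dist_k(\x,\x_0)/32$. Bernstein's inequality therefore gives $\PP(B\le0)\le2e^{-cm\xi^2}$.

Suppose that $|\mS_0|\le sm$ and $B>0$. Enlarge $\mS_0$ to a set $\mS$ of size $sm$. Let $\z$ equal $|\A\x|^k-|\A\x_0|^k$ on $\mS$ and vanish elsewhere, so that $\|\z\|_0=sm$ almost surely. The objective in \eqref{lad} equals $\sum_{i\in\mS}Z_i$ at $\pm\x_0$ and $\sum_{i\notin\mS}Z_i$ at $\x$. The first value exceeds the second by at least $B>0$.
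\end{proof}

\appendix
\section*{Appendix}
\section{Proof of \eqref{numbers}}\label{appnum}
Let $\varphi$ be the standard normal density and $\Psi(t)=\int_t^\infty\varphi$. For a unit vector $\bu$, the variable $Z=Z(\bu,\bz)$ is the modulus of a standard normal, and $\E[Z\one_{\{Z>t\}}]=2\varphi(t)$. Thus $\tau=\sqrt{2\log2}$ and $\sigma_1=2\Psi(\sqrt{2\log2})=0.23903\ldots$, which is the constant of \cite{DMT}.

To bound $s^{*,1}$, take one pair for which $\x-\y$ and $\x+\y$ are orthonormal. Then $\PP(Z>t)=4\Psi(t)^2$, and integration by parts gives
\[
\E\bigl[Z\one_{\{Z>t\}}\bigr]=8\int_t^\infty r\varphi(r)\Psi(r)\,dr=8\varphi(t)\Psi(t)-\frac4{\sqrt\pi}\Psi(\sqrt2\,t).
\]
This equals $0.467\ldots$ at $t=0$. At $t=1/\sqrt2$, using $\Psi(1/\sqrt2)=0.23975\ldots$ and $\Psi(1)=0.15865\ldots$, it equals $0.237\ldots$, which is more than half as much. Hence $\tau>1/\sqrt2$, and $s^{*,1}\le4\Psi(1/\sqrt2)^2=0.2299\ldots$. \qed

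\section{The Width Hypothesis}\label{appwidth}
Recall that $T_0=\cone(\K)\cap\Sph$. The condition $m\gtrsim\xi^{-4}w^2(T_0)$ does not guarantee exact recovery for every $\K$. Let $\K$ be the Euclidean ball of radius $1/(2\sqrt n)$ about $\be_1$. Each point of $T_0$ is within $1/\sqrt n$ of $\be_1$, so $w(T_0)\le1$. The condition therefore holds for all large $m$, whatever the dimension. If $n>m$, however, $\ker\A$ contains a vector $\bv$ of length $1/(2\sqrt n)$. The signals $\be_1$ and $\be_1+\bv$ lie in $\K$ and produce the same data. Even with $\bo=\z=\bz$, no estimator recovers both.

For arbitrary $\K$, the width of $T_0$ still gives the error bound up to a finite resolution. The choice $\eta=\xi$ below corresponds to the sample size in \cite{HLX}.

\begin{proposition}
Let $0<\eta\le1$, and replace the hypothesis on $m$ in Theorem \ref{thm1} or \ref{thm3} by $m\ge C(\xi\eta)^{-2}(1+w(T_0))^2$. Then, with the same probability and uniformity, every solution $\x_\star$ satisfies the stated error bound or
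\[
\dist_1(\x_\star,\x_0)\le\eta\max\{\|\x_\star\|,\|\x_0\|\}.
\]
\end{proposition}
\begin{proof}
Let $T$ consist of the vectors $(\x\pm\y)/\|\x\pm\y\|$ for all $\x,\y\in\K$ with $\dist_1(\x,\y)>\eta\max\{\|\x\|,\|\y\|\}$. If $T$ is empty, there is nothing to prove. Each element of $T$ is a linear combination of two elements of $T_0$ with coefficients of modulus at most $1/\eta$. By (F3), $w(T)\lesssim(1+w(T_0))/\eta$. Now apply Theorem \ref{rob} and Lemma \ref{sep}.
\end{proof}

\end{document}
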